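\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\bO}{\breve{O}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\vG}{\vec{G}}
\newcommand{\vH}{\vec{H}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\vL}{\vec{\mathbf{L}}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
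\newcommand{\St}{\mathbf{S}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vone}{\mathbf{1}}
\newcommand{\dl}{\boldsymbol{\delta}}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\diag}{diag}
\DontPrintSemicolon
\SetKwProg{Pro}{Procedure}{}{}

\title{A Simple Fully Dynamic Spectral Sparsifier for Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao (2025) showed that a degree balance preserving spectral sparsifier of a directed graph, with nearly-linearly many edges and auxiliary vertices, can be maintained explicitly in $O(\eps^{-2}\cdot\mathrm{polylog}(n))$ amortized time per update against an oblivious adversary. The proof rests on dynamic expander decomposition.

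We give a short, self-contained proof. Vertices are clustered by smoothing random Cauchy vectors with a lazy random walk and rounding the result. A vertex leaves its cluster once a constant fraction of its stored random walks contain a deleted edge. The analysis uses only the inequalities of Bernstein and Pinsker and the stability of the Cauchy distribution. All bounds of the original theorem are recovered, and the update time no longer depends on $\eps$.
\end{abstract}

\section{Introduction}

Fast solvers for directed Laplacian systems, and the Markov chain algorithms built on them, depend on the sparsification of Eulerian graphs introduced by Cohen et al.~\cite{CKP17}. An Eulerian graph stops being Eulerian after a single edge update. For dynamic graphs, Zhao~\cite{Zha25} therefore extended the notion to all directed graphs. Below, $\vL_{\vG}$ is the directed Laplacian of $\vG$, and $\LL_G$ is the Laplacian of the graph obtained by forgetting directions.

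\begin{definition}[Degree balance preserving approximation, \cite{Zha25}]
Let $\vG$ and $\vG'$ be weighted directed graphs on $V$. We call $\vG'$ an \emph{$\eps$-degree balance preserving directed spectral approximation} of $\vG$ if
\begin{equation}\label{eq:def}
 |\xx^\top(\vL_{\vG}-\vL_{\vG'})\yy|\le\eps\sqrt{\xx^\top\LL_G\xx\cdot\yy^\top\LL_G\yy}
 \qquad\text{for all }\xx,\yy\in\R^V.
\end{equation}
\end{definition}

Taking $\yy=\vone$ shows that out-degree minus in-degree must be preserved exactly at every vertex. Independent edge sampling does not achieve this, so the sample has to be repaired, and the repair has to be kept up to date.

The main theorem of \cite{Zha25} does this in polylogarithmic time per update, by working inside the pieces of a dynamic expander decomposition. A complete proof along those lines includes a nearly-linear time static decomposition, based on the cut-matching game, and a flow-based pruning algorithm. We show that neither is needed.

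\subsection{Our results}

We prove the following form of Theorem~3 of \cite{Zha25}, where the recourse and update time are $\tO(\eps^{-2})$.\footnote{$\tO(\cdot)$ hides powers of $\log n$, and $\bO(\cdot)$ hides powers of $\log\log n$.}

\begin{theorem}[Explicit dynamic directed spectral sparsifier]\label{thm:informal}
Let $\vG$ be a directed graph on $n$ vertices $V$, with polynomially bounded weights, whose edges are inserted and deleted by an oblivious adversary. With amortized recourse and update time $\tO(1)$, one can explicitly maintain a directed graph $\vH$ with $\tO(\eps^{-2}n)$ edges on $V\cup X$, where $|X|=\tO(n)$, whose Schur complement onto $V$ is an $\eps$-degree balance preserving directed spectral approximation of $\vG$.
\end{theorem}

The simpler proof loses nothing in the logarithmic factors. For weight ratio $W$, the formal versions compare as follows.

\begin{center}
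\begin{tabular}{lll}
\toprule
 & \cite[Theorem 9]{Zha25} & Theorem~\ref{thm:main}\\
\midrule
Preprocessing time & $O(m\log^7n)$ & $\bO(m\log^5n)$\\
Amortized update time & $O(\eps^{-2}\log^{13}n)$ & $\bO(\log^{10}n)$\\
Edges & $O(\eps^{-2}n\log^{11}n\log W)$ & $\bO(\eps^{-2}n\log^{10}n\log W)$\\
Auxiliary vertices & $O(n\log^2n\log W)$ & $O(n\log n\log W)$\\
\bottomrule
\end{tabular}
\end{center}

We do not revisit the other results of \cite{Zha25}, such as those on cut sparsifiers and adaptive adversaries.

\subsection{Overview}

\paragraph{Sampling and patching.}
As in \cite{CKP17,Zha25}, we sample the edges inside each cluster according to degrees. As in \cite{Zha25}, we repair the imbalance with one directed star per cluster. The resulting error is small relative to the degrees. To make it small relative to the Laplacian, we need a Poincar\'e inequality: the total variance of a vector within the clusters should be at most $\tO(1)$ times its Laplacian energy. The energy may be measured in the whole graph, so a cluster need not induce an expander. It suffices that random walks of length $t=\tO(1)$ from any two of its vertices have overlapping endpoint distributions.

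\paragraph{Finding clusters.}
The entropy of a random walk never exceeds $\ln n$. This forces the walk distributions from the two ends of a typical edge to be within $\ell_1$ distance $O(\sqrt{\log n/t})$. We apply a locality-sensitive hash for $\ell_1$ to these distributions and use its buckets as clusters. The hash rounds linear functions, so it can be evaluated at all vertices by a few matrix-vector products.

\paragraph{Handling updates.}
Overlap survives edge deletions as long as the walks are unlikely to meet a deleted edge. Each vertex tests this with $O(\log n)$ stored walks. When the test fails, the vertex is pruned and its edges are treated as new insertions. By stationarity, $r$ deletions prune volume $O(tr)$. The edges of a pruned vertex are still in the graph, so other walks may keep using them and pruning never cascades. One binary counter then handles both the insertions and the edges between clusters.

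\paragraph{Comparison with the original proof.}
Lemmas~\ref{lem:entropy}--\ref{lem:poincare} below replace static expander decomposition \cite{ADK23}, expander pruning \cite{SW19} and Cheeger's inequality. Our Poincar\'e inequality is stated for the degrees at the time the clusters were built. Sampling probabilities therefore stay fixed between rebuilds, which removes the resampling after each deletion and its subset-sampling routine. Finally, we patch only the difference between out-degree and in-degree. This removes the bipartite lift, the contraction lemmas that undo it, and the scaling down of the sample.

\subsection{Related works}

\paragraph{Directed and dynamic sparsification.}
The closest work is \cite{Zha25}, to which the theorem and the star patch are due. Sampling by degrees and then patching goes back to \cite{CKP17}. Sparser static Eulerian sparsifiers come from short cycles \cite{CGP18} and effective resistance partitions \cite{JSS25,PSZZ26}. For undirected graphs, dynamic spectral sparsifiers have been built from spanners \cite{ADKKP16} and from dynamic expander decomposition \cite{BBP22,PYZ26}. Our rebuilding schedule is the logarithmic method of Bentley and Saxe~\cite{BS80}, with pruned edges reinserted as in \cite{BBP22}.

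\paragraph{Random walks and clustering.}
The ingredients of our clustering come from other settings. Bounding the distance between walks from adjacent vertices by an entropy increment, as in Lemma~\ref{lem:entropy}, is an argument from the study of harmonic functions \cite{EK10,BDKY15}. The hash is that of Datar, Immorlica, Indyk and Mirrokni~\cite{DIIM04}, based on Indyk's Cauchy sketch~\cite{Ind06}. Spielman and Teng~\cite{ST04} already sparsified with clusters whose expansion is certified in a larger graph. Walk distributions have been used to test cluster structure \cite{CPS15} and to recognize the well-connected vertices of a corrupted expander \cite{KPS13}. Stored random walks under oblivious updates appear in \cite{DGGP19}.

\section{Preliminaries}

\paragraph{General notation.}
We write $\ee_v$ for a standard basis vector, $\norm{\cdot}$ for the Euclidean or operator norm, and $\norm{\xx}_{\MM}^2=\xx^\top\MM\xx$ for positive semidefinite $\MM$. Vectors and matrices indexed by a subset of $V$ are padded with zeros when needed. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$ for any constant $c$ chosen in advance. Arithmetic, rounding, and drawing a uniform or Cauchy random variable take unit time.

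\paragraph{Graphs and graph matrices.}
Input graphs have positive weights, no loops, and at most one edge per ordered pair. For $e=(u,v)$ let $\bb_e=\ee_u-\ee_v$ and $\vL_e=\bb_e\ee_u^\top$. For a set $F$ of weighted directed edges, put
\[
 \vL_F=\sum_{e\in F}w_e\vL_e,\qquad \LL_F=\sum_{e\in F}w_e\bb_e\bb_e^\top,\qquad \KK_F=\sum_{e\in F}\bb_e\bb_e^\top .
\]
Thus $\KK_F$ ignores both directions and weights. If $\vG$ has edge set $E$, then $\vL_{\vG}=\vL_E$ and $\LL_G=\LL_E$. If $\vH$ is a graph on $V\cup X$ with directed Laplacian $\vL$, its Schur complement $\Sc(\vH,V)$ is the graph on $V$ with directed Laplacian $\Sc(\vL,V)=\vL_{VV}-\vL_{VX}\vL_{XX}^{-1}\vL_{XV}$.

\paragraph{Stars.}
Let $\dl\in\R^V$ be nonzero with sum zero. Let $\dl^+,\dl^-\ge0$ be its positive and negative parts, and let $\sigma=\norm{\dl^+}_1=\norm{\dl^-}_1$. The \emph{star of $\dl$} has a new center $z$, an edge $(v,z)$ of weight $\delta_v$ whenever $\delta_v>0$, and an edge $(z,v)$ of weight $-\delta_v$ whenever $\delta_v<0$. Eliminating $z$ gives
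\begin{equation}\label{eq:star}
 \St(\dl)=\diag(\dl^+)-\frac{\dl^-(\dl^+)^\top}{\sigma},\qquad\text{so}\qquad \St(\dl)\vone=\dl,\quad \vone^\top\St(\dl)=0 .
\end{equation}
The star of the zero vector is empty, and $\St(0)=0$. All our auxiliary vertices are centers of stars. Hence $\vL_{XX}$ is a positive diagonal matrix, and each star contributes its own summand \eqref{eq:star} to the Schur complement.

\paragraph{Probability.}
We use three standard facts.

\begin{fact}[Bernstein's inequality, {\cite[Theorem 1.6]{Tro12}}]\label{fact:bernstein}
Let $\ZZ_i$ be finitely many independent mean-zero $n_1\times n_2$ random matrices with $\norm{\ZZ_i}\le a$. Suppose that $\sum_i\E\ZZ_i\ZZ_i^\top$ and $\sum_i\E\ZZ_i^\top\ZZ_i$ both have norm at most $\nu$. Then, for $s>0$,
\[
 \Pr\Big[\Big\lVert\sum_i\ZZ_i\Big\rVert\ge s\Big]\le(n_1+n_2)\exp\Big(-\frac{s^2}{2\nu+2as/3}\Big).
\]
The case $n_1=n_2=1$ is the scalar inequality.
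\end{fact}

\begin{fact}[Pinsker's inequality, {\cite[Lemma 11.6.1]{CT06}}]
With natural logarithms, probability vectors satisfy $\KL(\pp\,\|\,\qq)\ge\frac12\norm{\pp-\qq}_1^2$.
\end{fact}

For the Shannon entropy $\Ent$ and the midpoint $\mathbf{r}=(\pp+\qq)/2$, this gives
\begin{equation}\label{eq:js}
 2\Ent(\mathbf{r})-\Ent(\pp)-\Ent(\qq)=\KL(\pp\,\|\,\mathbf{r})+\KL(\qq\,\|\,\mathbf{r})\ge\tfrac14\norm{\pp-\qq}_1^2 .
\end{equation}

\begin{fact}[Cauchy variables, see \cite{Ind06}]\label{fact:cauchy}
Let $Y$ have the standard Cauchy density $1/(\pi(1+y^2))$. Then $\Pr[|Y|\ge1]=\frac12$, and $\Pr[|Y|>s]\le1/s$ for $s>0$. If the entries of $\vg$ are independent copies of $Y$, then $\mathbf{a}^\top\vg$ is distributed as $\norm{\mathbf{a}}_1Y$ for each fixed vector $\mathbf{a}$.
\end{fact}

\section{A fully dynamic directed spectral sparsifier}

This section proves the following statement.

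\begin{theorem}[Formal version of Theorem~\ref{thm:informal}]\label{thm:main}
Let $\eps\in(0,1)$. Let $\vG$ be a directed graph on $n$ vertices $V$, initially with $m$ edges, that undergoes an oblivious sequence of polynomially many edge insertions and deletions. Suppose its weight ratio is always at most $W$, where $W\ge2$. There is an algorithm that explicitly maintains a directed graph $\vH$ on $V\cup X$, with $X$ disjoint from $V$, such that w.h.p.\ the following hold throughout.
\begin{enumerate}
\item $\Sc(\vH,V)$ is an $\eps$-degree balance preserving directed spectral approximation of $\vG$.
\item $\vH$ has $\bO(\eps^{-2}n\log^{10}n\log W)$ edges, and $|X|=O(n\log n\log W)$.
\item The preprocessing time is $\bO(m\log^5n)$. The amortized update time, and hence the amortized number of changes to $\vH$, is $\bO(\log^{10}n)$.
\end{enumerate}
\end{theorem}

The polynomial length is needed only for a union bound, as in \cite{Zha25}. On longer sequences, restarting every $n^2$ updates gives the same guarantees for each block of updates.

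We fix two parameters, where $C$ is a sufficiently large constant:
\[
 k=\lceil C\ln n\rceil,\qquad t=\big\lceil 2^{11}k^2(1+\ln(16k))^2\ln n\big\rceil=\bO(\log^3n).
\]
Section~\ref{ssec:cluster} constructs the clusters, and Section~\ref{ssec:poincare} shows that they tolerate deletions. Section~\ref{ssec:batch} sparsifies the edges inside them. Section~\ref{ssec:full} adds insertions and proves Theorem~\ref{thm:main}.

\subsection{Clustering by random walks}\label{ssec:cluster}

Fix a nonempty set $B$ of directed edges, and view it as an unweighted undirected multigraph on the set $V_B$ of its endpoints. Let $d_v\ge1$ be the degree of $v$ in this multigraph, and let $\DD=\diag(d_v)$. Note that $\KK_B\preceq2\DD$. The lazy random walk stays put with probability $\frac12$ and otherwise traverses a uniformly random incident edge. Its transition matrix is $\PP=\II-\frac12\DD^{-1}\KK_B$. Let $\pp_v^j$ be row $v$ of $\PP^j$, and write $\pp_v=\pp_v^t$.

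\begin{lemma}[Adjacent vertices have close walks]\label{lem:entropy}
$\displaystyle\frac1{|B|}\sum_{(u,v)\in B}\norm{\pp_u-\pp_v}_1\le\sqrt{\frac{8\ln n}{t}}$.
\end{lemma}

\begin{proof}
Let $\Psi_j=\sum_ud_u\Ent(\pp_u^j)$, so that $0\le\Psi_j\le2|B|\ln n$. Conditioning on the first step shows that $\pp_u^{j+1}$ is the average of $(\pp_u^j+\pp_v^j)/2$ over the $d_u$ edges $\{u,v\}$ at $u$. Concavity of entropy and \eqref{eq:js} give
\[
 \Psi_{j+1}\ge\sum_{(u,v)\in B}2\Ent\Big(\frac{\pp_u^j+\pp_v^j}2\Big)\ge\Psi_j+\frac14\sum_{(u,v)\in B}\norm{\pp_u^j-\pp_v^j}_1^2 .
\]
The distance $\norm{\pp_u^j-\pp_v^j}_1$ does not increase with $j$, because $\pp_v^{j+1}=\pp_v^j\PP$ and $\PP$ is stochastic. Summing over $0\le j<t$ therefore yields $\frac t4\sum_{(u,v)\in B}\norm{\pp_u-\pp_v}_1^2\le2|B|\ln n$. The claim follows by Cauchy--Schwarz.
\end{proof}

\begin{lemma}[Clustering]\label{lem:cluster}
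There is an algorithm that partitions $V_B$ into clusters so that at most $|B|/4$ edges join different clusters. W.h.p.\ it runs in time $O(|B|tk^2)$, and any two vertices $u,v$ in the same cluster satisfy $\norm{\pp_u-\pp_v}_1\le1$.
\end{lemma}

\begin{proof}
Independently draw vectors $\vg_1,\dots,\vg_k\in\R^{V_B}$ with independent standard Cauchy entries, and uniform shifts $\theta_1,\dots,\theta_k\in[0,1)$. Give vertex $v$ the label
\[
 \Big(\big\lfloor(\PP^t\vg_1)_v+\theta_1\big\rfloor,\ \dots,\ \big\lfloor(\PP^t\vg_k)_v+\theta_k\big\rfloor\Big).
\]
Vertices with equal labels form a cluster. Repeat with fresh randomness until at most $|B|/4$ edges are cut. A trial consists of $tk$ multiplications by $\PP$ and one sort, so it takes time $O(|B|tk)$.

Consider one trial. Fix $u,v$ and let $\Delta=\norm{\pp_u-\pp_v}_1$. By Fact~\ref{fact:cauchy}, $(\PP^t\vg_i)_u-(\PP^t\vg_i)_v$ is distributed as $\Delta Y$. Hence each coordinate of the label independently separates $u$ from $v$ with probability $\E\min(1,\Delta|Y|)$.

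If $\Delta>1$, this probability is at least $\frac12$. So the probability that some such pair shares a cluster is at most $n^22^{-k}$. For arbitrary $\Delta$, integrating the tail bound of Fact~\ref{fact:cauchy} gives
\[
 \E\min(1,\Delta|Y|)\le\Delta\,\E\min(|Y|,16k)+\Pr[|Y|>16k]\le\Delta(1+\ln(16k))+\frac1{16k}.
\]
Sum this over the $k$ coordinates and average over the edges. By Lemma~\ref{lem:entropy} and the choice of $t$, the expected fraction of cut edges is at most
\[
 k(1+\ln(16k))\sqrt{\frac{8\ln n}t}+\frac1{16}\le\frac18 .
\]
By Markov's inequality, a trial is accepted with probability at least $\frac12$. Thus, except with probability $(1+kn^2)2^{-k}$, there are at most $k$ trials and none of them puts a pair with $\Delta>1$ in one cluster.
\end{proof}

\subsection{Clusters under edge deletions}\label{ssec:poincare}

For $R\subseteq B$, let $\kappa_v(R)$ be the probability that the $t$-step lazy walk in $B$ from $v$ traverses an edge of $R$. We think of $R$ as the set of deleted edges. The quantities $d_v$ and $\pp_v$ always refer to the original set $B$.

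The measure $(d_v)$ is stationary for the walk. Under it, each step moves mass $\frac{d_u}{2d_u}+\frac{d_v}{2d_v}=1$ across a given edge $\{u,v\}$. A union bound over steps and edges gives
\begin{equation}\label{eq:hit}
 \sum_vd_v\,\kappa_v(R)\le t|R| .
\end{equation}
So the vertices with large $\kappa_v(R)$ have small volume. The next lemma shows that they are the only ones we must remove.

\begin{lemma}[Poincar\'e inequality]\label{lem:poincare}
Let $R\subseteq B$, and let $\mathcal U$ be a family of disjoint nonempty subsets of $V_B$. Suppose that $\norm{\pp_u-\pp_v}_1\le1$ and $\kappa_v(R)\le\frac18$ whenever $u,v\in U\in\mathcal U$. Then for every $\xx\in\R^V$ there are numbers $c_U$ such that
\[
 \sum_{U\in\mathcal U}\sum_{v\in U}d_v(x_v-c_U)^2\le16t\cdot\xx^\top\KK_{B\setminus R}\,\xx .
\]
\end{lemma}

\begin{proof}
Modify the walk so that it stays put whenever it would traverse an edge of $R$. The new transition matrix is $\QQ=\II-\frac12\DD^{-1}\KK_{B\setminus R}$. Let $\qq_v$ be row $v$ of $\QQ^t$, and let $h_v=\sum_z\qq_v(z)(x_v-x_z)^2$. The matrix $\QQ$ is self-adjoint for the inner product given by $\DD$. Its eigenvalues $\lambda$ lie in $[0,1]$, where $1-\lambda^t\le t(1-\lambda)$. Therefore
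\begin{equation}\label{eq:energy}
 \sum_vd_vh_v=2\,\xx^\top\DD(\II-\QQ^t)\xx\le2t\,\xx^\top\DD(\II-\QQ)\xx=t\,\xx^\top\KK_{B\setminus R}\,\xx .
\end{equation}

The original and modified walks can be coupled to agree until an edge of $R$ is chosen, so $\norm{\pp_v-\qq_v}_1\le2\kappa_v(R)$. For $u,v\in U$ we get $\norm{\qq_u-\qq_v}_1\le\frac32$, which means that $\sum_z\min(\qq_u(z),\qq_v(z))\ge\frac14$. Multiply the inequality $(x_u-x_v)^2\le2(x_u-x_z)^2+2(x_v-x_z)^2$ by this minimum and sum over $z$. The result is
\[
 (x_u-x_v)^2\le8(h_u+h_v).
\]
Choose $u\in U$ with the smallest $h_u$ and set $c_U=x_u$. Then $(x_v-c_U)^2\le16h_v$ for all $v\in U$, and \eqref{eq:energy} completes the proof.
\end{proof}

\subsection{A decremental sparsifier on clusters}\label{ssec:batch}

Suppose now that the edges of $B$ have weights in $[1,2]$. Fix $\eta\in(0,1)$ and set $\rho=k/\eta^2$. We call the data structure in Algorithm~\ref{alg:batch} a \emph{batch}. It records the set $R\subseteq B$ of deleted edges, and it \emph{holds} a shrinking set $F\subseteq B\setminus R$ of edges that it is responsible for sparsifying. Every other surviving edge of $B$ has been handed back to the caller.

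\begin{algorithm}[ht]
\caption{A batch}\label{alg:batch}
\Pro{\textnormal{\textsc{Build}$(B)$}}{
 Compute clusters by Lemma~\ref{lem:cluster}\;
 $F\gets$ the edges with both ends in one cluster, and $R\gets\emptyset$\;
 From each $v\in V_B$, store $k$ independent $t$-step lazy walks in $B$\;
 For each $e=(u,v)\in F$, let $\pi_e=\min(1,\rho/\min(d_u,d_v))$. Independently set $\tilde w_e=w_e/\pi_e$ with probability $\pi_e$, and $\tilde w_e=0$ otherwise\;
 \Return{$B\setminus F$}\;
}
\Pro{\textnormal{\textsc{Remove}$(e)$}}{
 $R\gets R\cup\{e\}$ and $F\gets F\setminus\{e\}$\;
 Mark every stored walk that traverses $e$\;
 \emph{Prune} each unpruned vertex for which more than $k/12$ of its own walks are marked\;
 \emph{Release} the edges of $F$ at newly pruned vertices: take them out of $F$ and return them\;
}
\end{algorithm}

At any time, define the sampling error and its imbalance by
\[
 \NN=\sum_{e\in F}(w_e-\tilde w_e)\vL_e,\qquad \dl=\NN\vone=\sum_{e\in F}(w_e-\tilde w_e)\bb_e .
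\]
Let $\mathcal U$ consist of the nonempty sets obtained from the clusters by removing pruned vertices. Each edge of $F$ lies inside one $U\in\mathcal U$, so the restriction $\dl_U$ of $\dl$ to $U$ sums to zero. The batch maintains the graph $\vH_B$ consisting of
\begin{itemize}
\item the edges $e\in F$ with $\tilde w_e>0$, with weights $\tilde w_e$, and
\item the star of $\dl_U$ for each $U\in\mathcal U$.
\end{itemize}
When an edge leaves $F$, at most two entries of $\dl$ change. Hence $\vH_B$ can be updated explicitly in $O(1)$ time.

\begin{lemma}[Decremental sparsifier]\label{lem:batch}
Fix $B$ and a sequence of deletions from $B$ before calling \textnormal{\textsc{Build}}. W.h.p.\ the following hold after every prefix of the sequence.
\begin{enumerate}
\item\label{it:release} At most $24t|R|$ edges have been released.
\item\label{it:time} \textnormal{\textsc{Build}} took time $O(|B|tk^2)$, and the calls to \textnormal{\textsc{Remove}} took total time $O(|R|tk)$.
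\item\label{it:size} $\vH_B$ has $O(\rho n)$ edges and at most $n$ auxiliary vertices.
\item\label{it:error} For all $\xx,\yy\in\R^V$,
\[
 \big|\xx^\top\big(\vL_F-\Sc(\vL_{\vH_B},V)\big)\yy\big|\le48\eta t\,\norm{\xx}_{\KK_{B\setminus R}}\norm{\yy}_{\KK_{B\setminus R}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
There are at most $n^2$ prefixes, so by a union bound it suffices to treat one. This fixes $R$.

\emph{Released edges.} The number of marked walks from $v$ is binomial with parameters $k$ and $\kappa_v(R)$. By Fact~\ref{fact:bernstein}, w.h.p.\ it is within $k/24$ of its mean for every $v$. Then
\begin{equation}\label{eq:test}
 \kappa_v(R)\le\tfrac18\ \text{ for unpruned }v,\qquad \kappa_v(R)\ge\tfrac1{24}\ \text{ for pruned }v .
\end{equation}
By \eqref{eq:hit}, the pruned vertices have total degree at most $24t|R|$. This proves item~\ref{it:release}.

\emph{Time.} Each edge keeps a list of the stored walks that traverse it, and each vertex counts its marked walks. Creating the walks and lists takes time $O(|B|tk)$, so the clustering dominates \textsc{Build}. The length of the list of $e$ is a sum of independent indicators. Its mean is $k\sum_v\kappa_v(\{e\})\le kt$ by \eqref{eq:hit}. By Fact~\ref{fact:bernstein}, w.h.p.\ all lists have length at most $2kt$. Pruning $v$ costs $O(d_v)$, and item~\ref{it:time} follows.

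\emph{Size.} The expected number of sampled edges is at most $\rho\sum_{(u,v)\in B}(1/d_u+1/d_v)\le\rho n$. By Fact~\ref{fact:bernstein}, w.h.p.\ there are at most $2\rho n$. The stars have at most $n$ edges and $n$ centers in total, which proves item~\ref{it:size}.

\emph{Error relative to the degrees.} Condition on the clusters and the stored walks. This determines $F$, and the variables $s_e=w_e-\tilde w_e$ remain independent with mean zero. For $e=(u,v)\in F$, put $\mu_e=\min(d_u,d_v)$. Either $\pi_e=1$ and $s_e=0$, or $\pi_e=\rho/\mu_e$. In both cases
\[
 |s_e|\le2\mu_e/\rho,\qquad \E s_e^2\le4\mu_e/\rho .
\]
Let $\ZZ_e=s_e(\DD^{-1/2}\bb_e)(\DD^{-1/2}\ee_u)^\top$, so that $\sum_{e\in F}\ZZ_e=\DD^{-1/2}\NN\DD^{-1/2}$. The two vectors in $\ZZ_e$ have squared norms at most $2/\mu_e$ and $1/\mu_e$, respectively. Hence $\norm{\ZZ_e}\le3/\rho$, and
\[
 \sum_{e\in F}\E\ZZ_e\ZZ_e^\top\preceq\frac4\rho\,\DD^{-1/2}\KK_F\DD^{-1/2}\preceq\frac8\rho\,\II,\qquad
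 \sum_{e\in F}\E\ZZ_e^\top\ZZ_e\preceq\frac8\rho\sum_{(u,v)\in F}\frac{\ee_u\ee_u^\top}{d_u}\preceq\frac8\rho\,\II .
\]
Similarly, $\delta_v/d_v$ is a sum of at most $d_v$ terms $\pm s_e/d_v$. Each is bounded by $2/\rho$, and their total variance is at most $4/\rho$. Apply Fact~\ref{fact:bernstein} with $a=3/\rho$, $\nu=8/\rho$ and $s=\eta$ to the matrix sum and to each scalar sum. Except with probability $4ne^{-k/18}$,
\begin{equation}\label{eq:conc}
 \norm{\DD^{-1/2}\NN\DD^{-1/2}}\le\eta\qquad\text{and}\qquad|\delta_v|\le\eta d_v\ \text{ for all }v .
\end{equation}

The second bound gives $\norm{\DD^{-1/2}\dl_U^\pm}^2\le\eta\norm{\dl_U^\pm}_1$. So each of the two terms of $\St(\dl_U)$ in \eqref{eq:star} has norm at most $\eta$ after multiplication by $\DD^{-1/2}$ on both sides. The sets $U$ are disjoint, and therefore the error matrix
\[
 \MM=\vL_F-\Sc(\vL_{\vH_B},V)=\NN-\sum_{U\in\mathcal U}\St(\dl_U)
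\]
satisfies $\norm{\DD^{-1/2}\MM\DD^{-1/2}}\le3\eta$.

\emph{Error relative to the Laplacian.} The matrix $\MM$ vanishes outside the diagonal blocks $U\times U$. The block of $\NN$ on $U$ has row sums $\dl_U$ and column sums zero, and by \eqref{eq:star} so does $\St(\dl_U)$. Thus every block of $\MM$ has zero row and column sums.

By Lemma~\ref{lem:cluster} and \eqref{eq:test}, Lemma~\ref{lem:poincare} applies to $\mathcal U$. Given $\xx$, take the numbers $c_U$ from that lemma. Let $\bar x_v=x_v-c_U$ for $v\in U\in\mathcal U$, and let $\bar x_v=0$ elsewhere. Define $\bar\yy$ from $\yy$ in the same way. Then
\[
 |\xx^\top\MM\yy|=|\bar\xx^\top\MM\bar\yy|\le3\eta\,\norm{\bar\xx}_{\DD}\norm{\bar\yy}_{\DD}\le48\eta t\,\norm{\xx}_{\KK_{B\setminus R}}\norm{\yy}_{\KK_{B\setminus R}} .\qedhere
\]
\end{proof}

\subsection{From decremental to fully dynamic}\label{ssec:full}

We first treat a graph $\vG$ with weights in $[1,2]$. Set
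\[
 J=\lceil2\log_2n\rceil,\qquad \eta=\frac{\eps}{48t(J+1)} .
\]
Algorithm~\ref{alg:full} keeps one batch, possibly empty, at each level $0,\dots,J$. Its output $\vH$ is the union of their graphs $\vH_B$, with distinct star centers. To preprocess the initial edge set $E$, we set a counter $\tau$ to $0$ and call \textsc{Rebuild}$(J,E)$. An edge that the adversary deletes and later inserts again counts as a new edge.

\begin{algorithm}[ht]
\caption{The fully dynamic sparsifier}\label{alg:full}
\Pro{\textnormal{\textsc{Rebuild}$(j,A)$}}{
 Add to $A$ all edges held at levels $0,\dots,j$, and discard the batches at these levels\;
 \For{$i=j,j-1,\dots,0$}{
  Create the batch at level $i$ by \textsc{Build}$(A)$, and replace $A$ by the returned set\;
 }
}
\Pro{\textnormal{\textsc{Insert}$(e)$}}{
 $\tau\gets\tau+1$\;
 \textsc{Rebuild}$(j,\{e\})$, for the largest $j\le J$ such that $2^j$ divides $\tau$\;
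}
\Pro{\textnormal{\textsc{Delete}$(e)$}}{
 Call \textsc{Remove}$(e)$ in every batch whose original set $B$ contains $e$, whether or not it holds $e$\;
 Afterwards, call \textsc{Insert}$(f)$ for each edge $f$ that these calls released\;
}
\end{algorithm}

\begin{lemma}[Level sizes]\label{lem:levels}
Every batch at level $i$ is built on at most $2^{i+1}$ edges. After preprocessing and after each update, the held sets $F$ partition $E(\vG)$, and every batch satisfies $B\setminus R\subseteq E(\vG)$.
\end{lemma}

\begin{proof}
We use downward induction on $i$. Level $J$ receives at most $n^2\le2^J$ edges. A level $i<J$ is built exactly when $2^i$ divides $\tau$. If $2^{i+1}$ also divides $\tau$, its input is the set returned by level $i+1$, which has at most $2^{i+2}/4=2^i$ edges. Otherwise, its previous build took place at counter value $\tau-2^i$ and was of that first kind. Since then, only $2^i$ further edges have entered levels $0,\dots,i$, counting the one now being inserted. So the input has at most $2^{i+1}$ edges.

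In particular, level $0$ receives at most two edges. It returns at most a quarter of them, that is, none. Hence \textsc{Rebuild} leaves each edge it handles in exactly one held set. Released edges are inserted again, so the held sets partition $E(\vG)$. The last claim holds because each deletion is reported to every batch whose set $B$ contains the edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that all weights lie in $[1,2]$, and fix the update sequence.

\emph{Probability.} When a batch is about to be built, condition on all earlier random choices. This fixes its set $B$. It also fixes the order in which edges of $B$ will be deleted, because \textsc{Remove} is called only for the adversary's deletions. So Lemma~\ref{lem:batch} applies. It covers all prefixes of that order, and hence holds no matter when the batch is discarded. Each update causes at most $n^2$ calls to \textsc{Insert}, so only polynomially many batches are built. By a union bound, w.h.p.\ all of them satisfy Lemma~\ref{lem:batch}.

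\emph{Approximation.} By Lemma~\ref{lem:levels}, $\vL_{\vG}-\Sc(\vL_{\vH},V)$ is the sum of the error matrices of the $J+1$ batches. Since weights are at least $1$, each batch has $\KK_{B\setminus R}\preceq\LL_G$. Summing item~\ref{it:error} of Lemma~\ref{lem:batch} gives \eqref{eq:def} with error $48\eta t(J+1)=\eps$.

\emph{Size.} There are $O(Jn)=O(n\log n)$ auxiliary vertices. The number of edges is
\[
 O(J\rho n)=O(\eps^{-2}nkt^2J^3)=\bO(\eps^{-2}n\log^{10}n).
\]

\emph{Time.} During preprocessing, the inputs of successive levels shrink by a factor of at least $4$. The total time is therefore $O(mtk^2)=\bO(m\log^5n)$.

Now consider the first $q$ updates. Each deletion is reported to at most $J+1$ batches. By Lemma~\ref{lem:batch}, the calls to \textsc{Remove} take time $O(qJtk)$ and release at most $24t(J+1)q$ edges. Hence $\tau=O(qtJ)$. Level $i$ has been discarded and rebuilt $\lfloor\tau/2^i\rfloor$ times, each time at cost $O(2^itk^2)$ by Lemma~\ref{lem:levels}. The total time is
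\[
 O(qJtk+\tau Jtk^2)=O(qt^2k^2J^2)=q\cdot\bO(\log^{10}n).
\]

\emph{General weights.} For each integer $b$, let $\vG_b$ consist of the edges with weight in $[2^b,2^{b+1})$. Run one copy of the algorithm on each class that occurs, dividing its input weights by $2^b$ and multiplying its output weights by $2^b$. Let $\vH$ be the union of the outputs. Both sides of \eqref{eq:def} scale linearly with the weights, so Cauchy--Schwarz gives
\[
 \big|\xx^\top\big(\vL_{\vG}-\Sc(\vL_{\vH},V)\big)\yy\big|\le\eps\sum_b\norm{\xx}_{\LL_{G_b}}\norm{\yy}_{\LL_{G_b}}\le\eps\,\norm{\xx}_{\LL_G}\norm{\yy}_{\LL_G}.
\]
Each edge belongs to one class, so the time bounds and the polynomial bound on the number of batches are unchanged. At any time only $O(\log W)$ classes are nonempty. An empty class holds no edges and so contributes nothing to $\vH$. The numbers of edges and auxiliary vertices therefore grow by a factor of $O(\log W)$.
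\end{proof}

\begin{thebibliography}{ADKKP16}
\small

\bibitem[ADKKP16]{ADKKP16}
I.~Abraham, D.~Durfee, I.~Koutis, S.~Krinninger, and R.~Peng.
On fully dynamic graph sparsifiers. In \emph{FOCS}, 2016.

\bibitem[ADK23]{ADK23}
D.~Agassy, D.~Dorfman, and H.~Kaplan.
Expander decomposition with fewer inter-cluster edges using a spectral cut player. In \emph{ICALP}, 2023.

\bibitem[BDKY15]{BDKY15}
I.~Benjamini, H.~Duminil-Copin, G.~Kozma, and A.~Yadin.
Disorder, entropy and harmonic functions. \emph{Annals of Probability} 43(5), 2015.

\bibitem[BS80]{BS80}
J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation. \emph{Journal of Algorithms} 1(4), 1980.

\bibitem[BBP+22]{BBP22}
A.~Bernstein, J.~van den Brand, M.~Probst Gutenberg, D.~Nanongkai, T.~Saranurak, A.~Sidford, and H.~Sun.
Fully-dynamic graph sparsifiers against an adaptive adversary. In \emph{ICALP}, 2022.

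\bibitem[CGP+18]{CGP18}
T.~Chu, Y.~Gao, R.~Peng, S.~Sachdeva, S.~Sawlani, and J.~Wang.
Graph sparsification, spectral sketches, and faster resistance computation, via short cycle decompositions. In \emph{FOCS}, 2018.

\bibitem[CKP+17]{CKP17}
M.~B. Cohen, J.~Kelner, J.~Peebles, R.~Peng, A.~B. Rao, A.~Sidford, and A.~Vladu.
Almost-linear-time algorithms for Markov chains and new spectral primitives for directed graphs. In \emph{STOC}, 2017.

\bibitem[CT06]{CT06}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}, second edition. Wiley, 2006.

\bibitem[CPS15]{CPS15}
A.~Czumaj, P.~Peng, and C.~Sohler.
Testing cluster structure of graphs. In \emph{STOC}, 2015.

\bibitem[DIIM04]{DIIM04}
M.~Datar, N.~Immorlica, P.~Indyk, and V.~S. Mirrokni.
Locality-sensitive hashing scheme based on $p$-stable distributions. In \emph{SoCG}, 2004.

\bibitem[DGGP19]{DGGP19}
D.~Durfee, Y.~Gao, G.~Goranci, and R.~Peng.
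Fully dynamic spectral vertex sparsifiers and applications. In \emph{STOC}, 2019.

\bibitem[EK10]{EK10}
A.~Erschler and A.~Karlsson.
Homomorphisms to $\R$ constructed from random walks. \emph{Annales de l'Institut Fourier} 60(6), 2010.

\bibitem[Ind06]{Ind06}
P.~Indyk.
Stable distributions, pseudorandom generators, embeddings, and data stream computation. \emph{Journal of the ACM} 53(3), 2006.

\bibitem[JSS+25]{JSS25}
A.~Jambulapati, S.~Sachdeva, A.~Sidford, K.~Tian, and Y.~Zhao.
Eulerian graph sparsification by effective resistance decomposition. In \emph{SODA}, 2025.

\bibitem[KPS13]{KPS13}
S.~Kale, Y.~Peres, and C.~Seshadhri.
Noise tolerance of expanders and sublinear expansion reconstruction. \emph{SIAM Journal on Computing} 42(1), 2013.

\bibitem[PSZZ26]{PSZZ26}
R.~Peng, S.~Sachdeva, P.~Zhang, and Y.~Zhao.
Nested effective resistance partitions and Eulerian sparsification. arXiv:2612.03239, 2026.

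\bibitem[PYZ26]{PYZ26}
M.~Probst Gutenberg, Y.-C. Yeh, and G.~Z\"ocklein.
Adaptive sparsifier revisited: $(1\pm\epsilon)$-approximate, fast, and simple. arXiv:2612.15095, 2026.

\bibitem[SW19]{SW19}
T.~Saranurak and D.~Wang.
Expander decomposition and pruning: Faster, stronger, and simpler. In \emph{SODA}, 2019.

\bibitem[ST04]{ST04}
D.~A. Spielman and S.-H. Teng.
Nearly-linear time algorithms for graph partitioning, graph sparsification, and solving linear systems. In \emph{STOC}, 2004.

\bibitem[Tro12]{Tro12}
J.~A. Tropp.
User-friendly tail bounds for sums of random matrices. \emph{Foundations of Computational Mathematics} 12(4), 2012.

\bibitem[Zha25]{Zha25}
Y.~Zhao.
Fully dynamic spectral and cut sparsifiers for directed graphs. arXiv:2507.19632, 2025.

\end{thebibliography}

\end{document}
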